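# Stable non-Abelian Q-balls with generic charges

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the renormalisable SU(3) model of Safian, Coleman and Axenides, large Q-balls have been regarded as stable only if their charge matrix is degenerate, all others being unstable to fission. We prove instead that every sufficiently large charge matrix is carried by a single Q-ball, which is an absolute minimum of the energy and is dynamically stable. For generic charges this Q-ball is not spherically symmetric, as its orientation in field space varies across the interior. A finite fraction of these solitons swap positive and negative charges periodically, without radiating. We also obtain an existence theorem for arbitrary compact symmetry groups.

## I. Introduction and summary

A field theory with attractive interactions can store a conserved charge more cheaply in a localized lump than in free particles. Such non-topological solitons, or Q-balls, go back to Refs. [1,2]. For a U(1) symmetry, Coleman proved that the lowest energy configuration with a sufficiently large charge is a spherical Q-ball [3]. This theorem underlies the theory and applications reviewed in Ref. [4].

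For a non-Abelian symmetry the charge is a matrix, and the accepted picture is quite different. The standard example [5] is a traceless Hermitian $3\times3$ field in 3+1D,

$$
\mathcal L=-\tfrac12{\rm Tr}\,\partial_\mu\Phi\,\partial^\mu\Phi-V,\qquad V={\rm Tr}\Big[\frac{\mu^2}{2}\Phi^2+\frac{g}{3!}\Phi^3+\frac{\lambda}{4!}\Phi^4\Big], \tag{1}
$$

with $0<\lambda\mu^2<g^2<9\lambda\mu^2$ and $\lambda>0$. Up to a global rotation and time reversal, its charge is

$$
\mathcal Q=i\!\int\! d^3x\,[\Phi,\dot\Phi]={\rm diag}(-Q_1,-Q_2,q),\qquad q=Q_1+Q_2,\quad Q_1\ge Q_2\ge0. \tag{2}
$$

Refs. [5,6] found that a thin-wall Q-ball with $Q_2>0$ lowers its energy by splitting into two balls with degenerate charges. It has since been accepted that stability requires $\det\mathcal Q=0$ [4,7]. Related recent constructions fix one or several U(1) charges [8].

That comparison takes the interior of the ball to be homogeneous. However, the Q-matter of this model has a continuous family of orientations, and a single ball can mix them. A slow twist costs an energy proportional to the radius, whereas fission costs an energy proportional to the area. A large ball should therefore twist rather than split. The main difficulty in proving this is to exclude the emission of small fragments.

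Let $\mathcal E(\mathcal Q)$ be the infimum of the energy at charge $\mathcal Q$, and call a configuration that attains it a *ground state*. Let $e(q)=\mathcal E({\rm diag}(-q,0,q))$. Throughout, $c$ and $C$ denote positive constants independent of the charges.

**Result 1 (existence and stability).** *There is a $q_*$ such that every charge (2) with $q\ge q_*$ has a ground state. Ground states evolve as $\Phi=e^{i\Omega t}F(\mathbf x)e^{-i\Omega t}$, and the set of them is orbitally stable. Every splitting of $\mathcal Q$ into nonzero charges satisfies $\mathcal E(\mathcal Q)<\mathcal E(\mathcal Q')+\mathcal E(\mathcal Q-\mathcal Q')$. Moreover,*

$$
e(q)\le\mathcal E(\mathcal Q)\le e(q)+\frac{CQ_2}{q^{2/3}}\le e(Q_1)+e(Q_2)-c\min(Q_2,Q_2^{2/3}). \tag{3}
$$

**Result 2 (shape).** *Fix $\xi_0>0$. For large $q$ and $Q_2\ge\xi_0q$, the difference $\mathcal E(\mathcal Q)-e(q)$ is of exact order $q^{1/3}$, and no ground state has a radial profile $F(r)$.*

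**Result 3 (charge swapping).** *For every large $q$, there is a set of values of $Q_2$, of measure at least $cq$, for which every ground state swaps charge. The density of one SU(3) charge has zero integral and reverses its sign every half period. The period is of order $q^{2/3}$, and the amount swapped is of order $q$.*

**Result 4**, stated in § V, extends existence and stability to other compact groups. All results are classical. We do not compute $q_*$ or claim that the ground state is unique.

Several ideas used here have precedents. Two independent charges are known to force an inhomogeneous ground state in the conformal O(4) model on a compact space [9,10], where the volume is fixed and fission is not at issue. Ground states with orthogonality constraints were constructed for a nonlinear Schrödinger system in Ref. [11], with binding due to exponential tails. Multi-frequency, non-spherical solitons also occur in optics [12]. Our tools are concentration-compactness [13–15], a reflection argument [16], and the theory of thin interfaces [17]. An area term followed by a sigma-model energy also appears in Ref. [18].

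In § II we derive a stability criterion for any compact group. We apply it to SU(3) in § III, study the structure of the solutions in § IV, and turn to other groups in § V. The thin-wall limit is justified in Appendix A.

## II. Basics of a non-Abelian Q-ball

### A. Existence conditions

Consider a real multiplet $\phi$ with $\mathcal L=-\frac12\partial_\mu\phi\cdot\partial^\mu\phi-V(\phi)$, invariant under a compact connected group $G$ of orthogonal matrices. We take $V$ to be a polynomial of degree four or six with positive definite leading part, $V(0)=0$ and $V\ge c|\phi|^2$.

A configuration is a pair $(\phi,\dot\phi)\in H^1\times L^2$, and $\|\cdot\|$ is the $L^2$ norm. Using an invariant inner product on the Lie algebra $\mathfrak g$, the energy and the charge $\mathcal Q\in\mathfrak g$ are

$$
E=\tfrac12\|\dot\phi\|^2+T+\int V,\qquad T=\tfrac12\|\nabla\phi\|^2,\qquad \mathcal Q\cdot X=\int\dot\phi\cdot X\phi .
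$$

Both $|\mathcal Q|$ and the squared norm of the configuration are at most $CE$.

Fix a nonzero generator $Y$, and define

$$
\omega_-^2=\inf\frac{2V(\phi)}{|Y\phi|^2},\qquad W=V-\tfrac12\omega_-^2|Y\phi|^2\ge0 .
$$

We assume the analogue of Coleman's condition $\omega_-<m$:

$$
W(\phi)\ge c|\phi|^2\quad\text{for }|\phi|\le\delta_0, \tag{4}
$$

with some $\delta_0>0$. The same bound holds at large $|\phi|$. By the definition of $\omega_-$, $W$ must then vanish at some $\phi\ne0$. These zeros describe Q-matter.

It is convenient to subtract the bulk energy and work with

$$
S=E-\omega_-\,\mathcal Q\cdot Y=T+\int W+\tfrac12\|\dot\phi-\omega_-Y\phi\|^2 . \tag{5}
$$

For $q>0$, let $\sigma(q)$ be the infimum of $S$ when only the $Y$-charge $\mathcal Q\cdot Y=q$ is fixed. We put $\sigma(q)=0$ for $q\le0$, and write

$$
e(q)=\omega_-q+\sigma(q),\qquad R=q^{1/3}.
$$

For SU(3), § III A shows that this $e(q)$ agrees with that of the introduction.

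### B. Surface energy

Let $\mathcal V$ be the volume of the region $|\phi|>\delta_0$. Since $W\ge c|\phi|^2$ at small and large fields, $\|\phi\|^2\le C(S+\mathcal V)$. Eq. (5) then gives the same bound for $|\mathcal Q\cdot Y|$ and for $E$.

The function $\chi=\min(|\phi|,\delta_0)^2$ obeys $|\nabla\chi|\le C\sqrt W|\nabla\phi|$. The Sobolev inequality $\|\chi\|_{L^{3/2}}\le C\int|\nabla\chi|$ thus gives $\mathcal V\le C(TS)^{3/4}$. So every configuration satisfies

$$
E\le C(S+\mathcal V)\le C\big(S+(TS)^{3/4}\big)\le C(S+S^{3/2}). \tag{6}
$$

This yields the first of the following bounds. The second follows by using a ball of Q-matter with a wall of unit width as a trial state:

$$
\sigma(q)\ge c\min(q,q^{2/3})\quad(q>0),\qquad \sigma(q)\le Cq^{2/3}\quad(q\ge1). \tag{7}
$$

Dilating volumes by a factor $\theta$ multiplies $\mathcal Q$ and $S-T$ by $\theta$, and $T$ by $\theta^{1/3}$. Hence $\sigma$ is continuous and nondecreasing, while $\sigma(q)/q$ is nonincreasing. In particular,

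$$
\sigma(q+h)\ge\sigma(q)-C|h|/R\qquad(q\ge1,\ h\in\mathbb R). \tag{8}
$$

We also need the cost of fission. There is a $c>0$ such that, for large $q$,

$$
\sigma(q-p)+(1-c)\,\sigma(p)\ge\sigma(q)\qquad\text{for all }p\le q/2. \tag{9}
$$

For $p\le0$ this is monotonicity. For $p>0$ we have $\sigma(q-p)\ge(1-p/q)\sigma(q)$, so it suffices to show that $\sigma(q)/q\le(1-c)\sigma(p)/p$.

If $p$ exceeds a large constant $p_0$, Eqs. (6) and (7) show that near-minimizers at charge $p$ have $TS\ge cp^{4/3}$, and so $T\ge cS$. Dilating by $\theta=q/p\ge2$ gives

$$
\sigma(q)\le\theta\,[S-(1-2^{-2/3})T]\le\theta(1-c)S,
$$

as required. If $p\le p_0$, then $\sigma(p)/p\ge\sigma(p_0)/p_0>0$, while $\sigma(q)/q\to0$. This proves Eq. (9).

### C. Stability

Let $\mathfrak h\subset\mathfrak g$ be a subspace containing $Y$. Let $\mathcal E_{\mathfrak h}(B)$ be the infimum of $E$ when the projection of $\mathcal Q$ on $\mathfrak h$ equals $B$. A *minimizing sequence* is one whose projected charges tend to $B$ and for which $\limsup E\le\mathcal E_{\mathfrak h}(B)$.

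Define the inertia tensor $I$ on $\mathfrak h$ by $X\cdot IX=\|X\phi\|^2$. For $\Omega\in\mathfrak h$, the configuration $(\phi,\Omega\phi)$ has projected charge $I\Omega$. If $I>0$, we can add any charge $b\in\mathfrak h$ by replacing $\Omega$ with $\Omega+I^{-1}b$. The energy changes by exactly

$$
\delta E=b\cdot\Omega+\tfrac12\,b\cdot I^{-1}b. \tag{10}
$$

**Criterion.** *For each $A\ge1$, the following holds when $q=B\cdot Y$ exceeds a threshold depending on $A$. Suppose that, for some $0<\nu\le q$:*

1. *$\mathcal E_{\mathfrak h}(B)\le e(q)+A\nu/R^2$;*
2. *along every minimizing sequence, $\liminf\|X\phi_n\|^2\ge\nu|X|^2/A$ for all $X\in\mathfrak h$.*

*Then every minimizing sequence has a subsequence that, after translations, converges strongly to a minimizer $(\phi,\Omega\phi)$, with*

$$
\Omega\in\mathfrak h,\qquad|\Omega-\omega_-Y|\le C/R. \tag{11}
$$

The threshold does not depend on $\nu$, which is what allows us to treat all SU(3) charges at once. The proof has four steps.

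*Steady rotation.* Pass to a subsequence with $I_n\to I\ge\nu/A$, and put $\Omega_n=I_n^{-1}B\to\Omega$. The configuration $(\phi_n,\Omega_n\phi_n)$ has projected charge exactly $B$. Its energy is lower than the original one by $\frac12\|\dot\phi_n-\Omega_n\phi_n\|^2+o(1)$. Therefore $\dot\phi_n-\Omega\phi_n\to0$ in $L^2$, and $E\to\mathcal E_{\mathfrak h}(B)$.

*The frequency.* Add a charge $b$ using Eq. (10). The resulting $S$ is at least $\sigma(q+b\cdot Y)$. Condition 1 and Eq. (8) give

$$
-b\cdot(\Omega-\omega_-Y)\le\frac{A\nu}{R^2}+\frac{C|b|}{R}+\frac{A|b|^2}{2\nu}.
$$

Choosing $b$ antiparallel to $\Omega-\omega_-Y$, with $|b|=\nu/R$, proves Eq. (11).

*No dispersal.* If all translates of $\phi_n$ converged weakly to zero, then $\phi_n\to0$ in $L^4$ by Lions' lemma [13], and so $\mathcal V\to0$. Eq. (6) would give $q\le CR^2$, which is false for large $q$. We may therefore translate so that $\phi_n$ converges weakly and almost everywhere to some $\phi\ne0$.

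*No fission.* Split the configuration into $(\phi,\Omega\phi)$ and the remainder $(\phi_n-\phi,\Omega(\phi_n-\phi))$. The energy, charge and inertia are additive in the limit. For the potential term this is the Brezis–Lieb lemma [14]. Along a subsequence, denote the limiting quantities of the two pieces by $E_i,S_i,B_i,I_i$, with piece 2 having the smaller $Y$-charge.

Eq. (9) gives $S_1+S_2\ge\sigma(q)+cS_2$. By condition 1, $S_2\le C\nu/R^2\le CR$. Eq. (6) then implies

$$
E_2\le CR^{1/2}S_2\le C\nu R^{-3/2}. \tag{12}
$$

Since $I_2\le CE_2$, we have $I_1\ge\nu/(2A)$ for large $q$.

Now discard piece 2 and put its charge on piece 1, using Eq. (10). This cannot lower the energy below the infimum $E_1+E_2$. Thus $E_2\le B_2\cdot\Omega+A|B_2|^2/\nu$. Subtracting $\omega_-B_2\cdot Y$, and using $|B_2|\le CE_2$ with Eqs. (11) and (12), we get

$$
S_2\le CE_2\Big(\frac1R+\frac{E_2}{\nu}\Big)\le\frac{C}{R^{1/2}}\,S_2 .
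$$

For large $q$, this forces $S_2=E_2=0$. As $\phi\ne0$, piece 2 is the remainder, and the convergence is strong. This proves the criterion.

Varying $\frac12B\cdot I^{-1}B+T+\int V$ shows that a minimizer satisfies

$$
\nabla^2\phi=V'(\phi)+\Omega^2\phi, \tag{13}
$$

so $e^{\Omega t}\phi$ solves the field equation. We have $\phi\cdot V'>|\Omega\phi|^2$ whenever $|\phi|>\phi_{\max}$, for a constant $\phi_{\max}$ independent of the charge. Testing Eq. (13) with $(1-\phi_{\max}/|\phi|)_+\phi$ gives $|\phi|\le\phi_{\max}$. By elliptic regularity, $\phi$ is real analytic.

Now take $\mathfrak h$ to be the centralizer of $Y$. Conservation of charge along $e^{\Omega t}\phi$ requires $[\Omega,\mathcal Q]=0$. By Eq. (11), ${\rm ad}_\Omega$ is invertible on $\mathfrak h^\perp$, as ${\rm ad}_Y$ is. Hence the unconstrained components of $\mathcal Q$ vanish, and

$$
\mathcal Q=B,\qquad\mathcal E(B)=\mathcal E_{\mathfrak h}(B). \tag{14}
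$$

Ground states therefore exist with the *full* charge fixed, and all minimizing sequences for that problem are compact up to translations.

Compactness has two standard consequences [13,15].

- **Strict binding.** If a nontrivial splitting cost no energy, moving the two parts apart would give a non-compact minimizing sequence.
- **Orbital stability.** A solution that conserves $E$ and $\mathcal Q$, and starts sufficiently close to the set of ground states in $H^1\times L^2$, stays close to it. Otherwise, snapshots of such solutions would form a minimizing sequence staying away from that set.

For quartic $V$, all finite-energy data evolve globally and conserve $E$ and $\mathcal Q$. Indeed, the nonlinearity is locally Lipschitz from $H^1$ to $L^2$, and $E$ controls the norm.

### D. Radial profile

As a first application, take $\mathfrak h=\mathbb RY$ and $\nu=q$. Condition 1 is trivial, and condition 2 follows from $q^2\le2E\|Y\phi\|^2$. Thus $e(q)$ is attained for large $q$. We call a minimizer $(\phi_*,\omega Y\phi_*)$ a *basic Q-ball*.

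A basic Q-ball is radial, by the argument of Ref. [16]. Take a plane that bisects $\int|Y\phi_*|^2$, and extend either half by reflection. The two resulting configurations have $Y$-charge $q$ and mean energy $e(q)$. Both are thus minimizers, and by analyticity both equal $\phi_*$.

Place the origin at the intersection of three orthogonal bisecting planes. Then $\phi_*$ is even, so every plane through the origin bisects and is a plane of symmetry. Hence $\phi_*=\phi_*(r)$.

Splitting the radial integral at $r=R$, we obtain

$$
\int_0^\infty|\phi_*|^2dr\le\phi_{\max}^2R+\frac{\|\phi_*\|^2}{4\pi R^2}\le CR. \tag{15}
$$

## III. SU(3) Q-balls

### A. Q-matter

In model (1), $|\Phi|^2={\rm Tr}\,\Phi^2$, and a Hermitian matrix $X$ acts as $i[X,\cdot]$. We take $Y=i[P,\cdot]$ with $P={\rm diag}(0,0,1)$, so the $Y$-charge is the $q$ of Eq. (2). Write

$$
\Phi=\begin{pmatrix}M&v\\v^\dagger&-{\rm Tr}M\end{pmatrix},\qquad v\in\mathbb C^2,
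$$

and let $a=(a_1,a_2,a_3)$ be its eigenvalues in decreasing order. Since $|v|^2$ is the variance of $\Phi$ in the third basis vector $e_3$,

$$
|Y\Phi|^2=2|v|^2\le\tfrac12(a_1-a_3)^2. \tag{16}
$$

Equality holds precisely when $e_3$ is an equal superposition of a top and a bottom eigenvector. An example is the *aligned* matrix

$$
\Phi_a=\frac12\begin{pmatrix}a_1+a_3&0&a_1-a_3\\0&2a_2&0\\a_1-a_3&0&a_1+a_3\end{pmatrix}.
$$

To find $\omega_-$, put $a=(\alpha+\beta,-2\alpha,\alpha-\beta)$, with $\sqrt6\,\alpha=f\sin\vartheta$, $\sqrt2\,\beta=f\cos\vartheta$ and $|\vartheta|\le\pi/6$. Then

$$
|Y\Phi_a|^2=f^2\cos^2\vartheta,\qquad\frac{2V}{f^2}=\mu^2+\frac{gf\sin3\vartheta}{3\sqrt6}+\frac{\lambda f^2}{24}.
$$

Minimizing over $f$ and the sign of $\vartheta$ gives, with $y=\sin^2\vartheta$,

$$
\frac{\omega_-^2}{\mu^2}=\min_{0\le y\le1/4}\frac{1-\gamma y(3-4y)^2}{1-y},\qquad\gamma=\frac{g^2}{9\lambda\mu^2}\in(\tfrac19,1). \tag{17}
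$$

The ratio equals 1 at $y=0$, where its slope is $1-9\gamma<0$. Its slope at $y=1/4$ is positive. The numerator is strictly convex and the denominator is linear, so there is a unique minimum, in the interior.

It follows that $\omega_-<\mu$, which implies Eq. (4) because $|Y\Phi|\le|\Phi|$. It also follows that Q-matter has a unique set of eigenvalues $a^*$, all distinct. From now on $\alpha$ and $\beta$ refer to $a^*$. The nonzero zeros of $W$ form a three-sphere,

$$
\Psi(z)=\begin{pmatrix}\alpha(3zz^\dagger-2)&\beta z\\\beta z^\dagger&\alpha\end{pmatrix},\qquad z\in\mathbb C^2,\quad|z|=1. \tag{18}
$$

With $\dot\Phi=\omega_-Y\Phi$, their charge density is $n\,{\rm diag}(-zz^\dagger,1)$, where $n=2\omega_-\beta^2$.

For a general field, define the gradient energy of the eigenvectors,

$$
K=\tfrac12\int\big(|\nabla\Phi|^2-|\nabla a|^2\big).
$$

The integrand is nonnegative by the Hoffman–Wielandt inequality $|a(\Phi)-a(\Phi')|\le|\Phi-\Phi'|$. Decompose $\dot\Phi=\omega Y\Phi+\eta$, with $\eta$ orthogonal to $Y\Phi$ in $L^2$. The kinetic energy is then $q^2/(2\|Y\Phi\|^2)+\frac12\|\eta\|^2$. Comparing with the aligned field $\Phi_{a(\mathbf x)}$ and using Eq. (16), we find

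$$
E\ge e(q)+K+\tfrac12\|\eta\|^2. \tag{19}
$$

An aligned field rotating along $Y$ has charge density proportional to ${\rm diag}(-1,0,1)$. So the two definitions of $e(q)$ agree, and the basic Q-ball $\Phi_*(r)$ can be chosen aligned.

The restriction $g^2>\lambda\mu^2$ is necessary. Without it, Eq. (17) gives $\omega_-=\mu$, so $E\ge\mu q+T>\mu q$. Widely spread wave packets approach the energy $\mu q$, and no ground state exists.

### B. Twisted Q-balls

Let $J=e_2e_1^T-e_1e_2^T$, and let $\theta$ be the polar angle. Conjugate both $\Phi_*$ and $\dot\Phi_*$ by

$$
U=\exp\big(\tfrac12\,sJ\cos\theta\big),\qquad0\le s\le\pi .
$$

The upper block of the charge density becomes proportional to $zz^\dagger$, with $z=(\cos(\frac s2\cos\theta),\sin(\frac s2\cos\theta))$. Averaging over angles, we obtain exactly the charge (2), with

$$
\xi\equiv\frac{Q_2}{q}=\frac12\Big(1-\frac{\sin s}{s}\Big). \tag{20}
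$$

Every $\xi\in[0,\frac12]$ is reached, and $s^2\le C\xi$.

The twist leaves the kinetic, potential and radial gradient energies unchanged. It only adds the angular gradient energy, so

$$
D\equiv\mathcal E(\mathcal Q)-e(q)\le\frac{\pi s^2}{3}\int_0^\infty\big|[J,\Phi_*]\big|^2dr\le\frac{CQ_2}{R^2}, \tag{21}
$$

where we used Eq. (15).

Eqs. (7) and (9) give $e(Q_1)+e(Q_2)-e(q)\ge c\min(Q_2,Q_2^{2/3})$. Since $Q_2/R^2\le\min(Q_2,Q_2^{2/3})/R$, this proves Eq. (3).

### C. Stability against fission

If $Q_2=0$, every minimizing sequence is also minimizing for $e(q)$, and § II D applies. If $Q_2>0$, we use the criterion with $\nu=Q_2$ and $\mathfrak h$ the centralizer of $Y$. Condition 1 follows from Eq. (21).

To check condition 2, note that an element $X$ of $\mathfrak h$ is, up to a multiple of the identity, a Hermitian matrix in the upper $2\times2$ block. Let its eigenvalues be $x,x'$, with unit eigenvectors $u,u'$. Then

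$$
\|[X,\Phi]\|^2=N_1x^2+N_2x'^2+N_3(x-x')^2, \tag{22}
$$

$$
N_1=2\|u^\dagger v\|^2,\qquad N_2=2\|u'^\dagger v\|^2,\qquad N_3=2\|u^\dagger Mu'\|^2 .
$$

Consider a minimizing sequence, dropping terms that vanish along it. Eqs. (19) and (21) give $\|\eta\|^2\le CQ_2/R^2$. Also $\omega\le2E/q\le C$, so $N_1+N_2=\|Y\Phi\|^2=q/\omega\ge cq$.

The charge along the generator $uu^\dagger$ has magnitude at least $Q_2$. It equals $-\omega N_1+\int{\rm Tr}\,(\eta\,i[uu^\dagger,\Phi])$, and $\|[uu^\dagger,\Phi]\|^2=N_1+N_3$. Therefore

$$
Q_2\le\omega N_1+\tfrac12(N_1+N_3)+CQ_2/R^2 .
$$

For large $q$, this gives $N_1+N_3\ge cQ_2$. The same argument gives $N_2+N_3\ge cQ_2$.

All three pairwise sums are thus at least $cQ_2$, so at least two of the $N_i$ are at least $cQ_2/2$. Any two of the squares in Eq. (22) control $x^2+x'^2$, which proves condition 2. Result 1 now follows from § II C.

## IV. Complex structures of the ground states

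### A. Thin-wall limit

Let $\mathcal B$ be the ball centered at the origin with volume $1/n$, and let $\rho$ be its radius. Define the stiffness

$$
\kappa=\big|[J,\Phi_{a^*}]\big|^2=18\alpha^2+2\beta^2 .
$$

Take any sequence of ground states with $q\to\infty$ and $Q_2/q\to\xi$. Appendix A shows that, along a subsequence and after translations,

$$
\Phi(R\mathbf y)\to\Psi(z(\mathbf y))\,1_{\mathcal B}(\mathbf y)\quad\text{in }L^2(\mathbb R^3). \tag{23}
$$

The projector $Z=zz^\dagger$ belongs to $H^1(\mathcal B)$. Its mean $\bar Z$ over $\mathcal B$ and its gradient satisfy

$$
\bar Z={\rm diag}(1-\xi,\xi),\qquad\liminf\frac KR\ge\frac\kappa4\int_{\mathcal B}|\nabla Z|^2. \tag{24}
$$

If the ground states are radial, their rescaled centers must tend to the center of $\mathcal B$, and so $Z$ is radial too.

### B. Breaking of spherical symmetry

The Poincaré inequality in the ball reads

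$$
\int_{\mathcal B}|\nabla Z|^2\ge\frac{k^2}{\rho^2}\int_{\mathcal B}|Z-\bar Z|^2=\frac{8\pi\rho}{3}\,k^2\xi(1-\xi). \tag{25}
$$

Here $k=k_1\simeq2.08$ is the first zero of the derivative of the spherical Bessel function $j_1$. For radial $Z$, we may instead use $k=k_0\simeq4.49$, the first positive root of $\tan k=k$.

The aligned basic Q-ball is uniformly bounded, so Eq. (23) gives $R^{-1}\int|[J,\Phi_*]|^2dr\to\kappa\rho$. Since $D\ge K$, Eqs. (21), (24) and (25) yield

$$
2k_1^2\,\xi(1-\xi)\le\liminf\frac{3D}{\pi\kappa\rho R}\le\limsup\frac{3D}{\pi\kappa\rho R}\le s^2, \tag{26}
$$

with $s$ determined by Eq. (20).

Suppose that the ground states were radial along a sequence with $\xi>0$. The left side of Eq. (26) would then improve to

$$
2k_0^2\,\xi(1-\xi)=\frac{k_0^2}{2}\Big(1-\frac{\sin^2s}{s^2}\Big)\ge\frac{k_0^2}{2\pi^2}\,s^2>s^2 .
$$

We have used $0\le\sin s/s\le1-s^2/\pi^2$, which follows from Euler's product, and $k_0>\sqrt2\,\pi\simeq4.44$. This contradicts the upper bound, and proves Result 2.

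### C. Charge swapping

For $Q_1>Q_2>0$, the relation $[\Omega,\mathcal Q]=0$ makes $\Omega$ diagonal. Put $\Delta=\Omega_{11}-\Omega_{22}$. The charge density $j=i[\Phi,\dot\Phi]$ then obeys

$$
j_{12}(t,\mathbf x)=e^{i\Delta t}j_{12}(0,\mathbf x),\qquad\int j_{12}=0 .
$$

If $\Delta\ne0$, the density $2\,{\rm Re}\,j_{12}$ of the first Gell-Mann charge reverses its sign after a time $\pi/|\Delta|$, while the energy density is static. It remains to estimate $j_{12}$ and $\Delta$. We restrict to $\xi_0q\le Q_2\le q/4$.

By Eqs. (5) and (23), $j_{12}(R\mathbf y)\to-nZ_{12}1_{\mathcal B}$ in $L^1$. If $Z_{12}$ vanished identically, the $H^1$ function $Z_{22}$ would take only the values 0 and 1. It would then be constant, contradicting Eq. (24). As this applies to every sequence of ground states,

$$
\int|j_{12}|\ge c(\xi_0)\,q .
$$

Next, the continuity equation gives $\Delta\,j_{12}=\nabla\cdot[\Phi,\nabla\Phi]_{12}$. By first-order perturbation theory, $|\nabla\Phi|^2-|\nabla a|^2$ is almost everywhere the squared norm of the part of $\nabla\Phi$ orthogonal to the matrices commuting with $\Phi$. Hence

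$$
\int\big|[\Phi,\nabla\Phi]\big|\le C\|\Phi\|\sqrt K\le CR^2 .
$$

Integrate the continuity equation against a test function of $\mathbf x/R$ that has nonzero overlap with $Z_{12}$. This gives $|\Delta|R^3=O(R)$ along the subsequence. Since the sequence was arbitrary,

$$
|\Delta|\le C(\xi_0)/R^2. \tag{27}
$$

Finally, regard $D$ as a function of $Q_2$ at fixed $q$. Eqs. (10) and (14), with $b=h\,{\rm diag}(1,-1,0)$, give

$$
D(Q_2+h)\le D(Q_2)+h\Delta+Ch^2/Q_2 .
$$

Thus $D$ is Lipschitz on our interval. Wherever it is differentiable, every ground state has $\Delta=D'(Q_2)$. By Eqs. (21) and (26), we can fix $\xi_0$ so small that

$$
\int_{\xi_0q}^{q/4}\Delta\,dQ_2=D(q/4)-D(\xi_0q)\ge c_1R,\qquad c_1>0.
$$

The values with $\Delta<c_1/R^2$ contribute at most $c_1R/4$. By Eq. (27), we must have $\Delta\ge c_1/R^2$ on a set of measure at least $cq$. This proves Result 3.

The charge-swapping Q-balls found in U(1) theories [19] are long-lived, but they radiate. Those obtained here are exact solutions and absolute energy minima. They owe this to the non-Abelian symmetry, and to the net charges they carry along other generators.

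## V. Other symmetry groups

Return to the general theory of § II. Let $H$ be the centralizer of $Y$ in $G$, which is connected, with Lie algebra $\mathfrak h$. Let $\mathcal Q_*\in\mathfrak h$ be the charge of a basic Q-ball with $Y$-charge $q$, and let $\bar{\mathcal Q}_*$ be its average over $H$.

In a Cartan subalgebra of $\mathfrak h$, subsets of the weights of the multiplet span finitely many proper subspaces. We call a charge *singular* if it is $H$-conjugate to a point in one of them.

**Result 4.** *Fix $0<\delta<1$ and take $q$ sufficiently large. Every charge*

$$
B\in(1-\delta)\,{\rm conv}({\rm Ad}_H\mathcal Q_*)+\delta\,\bar{\mathcal Q}_* \tag{28}
$$

*at distance at least $\delta q$ from the singular charges has a ground state. The set of these ground states is orbitally stable, and they are strictly bound against every splitting.*

To prove this, we verify the criterion with $\nu=q$.

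*Condition 1.* Let $\mathcal K$ be the convex hull of the matrices ${\rm Ad}_h$, $h\in H$. Their Haar average $\bar{\mathcal M}$ is in the relative interior of $\mathcal K$, and so is the compact set $\mathcal K_\delta=(1-\delta)\mathcal K+\delta\bar{\mathcal M}$.

Since $H$ is connected, the averages of ${\rm Ad}_U$ over Lipschitz loops $U$ based at the identity are dense in $\mathcal K$. Finitely many such averages therefore span a polytope containing $\mathcal K_\delta$ in its relative interior. Each $\mathcal M\in\mathcal K_\delta$ is a convex combination of them, with weights uniformly bounded below. Concatenating the loops with these weights gives a map $U:[-1,1]\to H$ with average $\mathcal M$ and a uniform Lipschitz bound.

Acting with $U(\cos\theta)$ on the radial basic Q-ball produces the charge $\mathcal M\mathcal Q_*$. By Eq. (15), the added energy is at most $CR$, as required.

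*Condition 2.* If this failed for every $A$, there would be configurations with $q\to\infty$ and $S=O(R^2)$, and unit generators $X_q\to X$, such that $\|X_q\phi\|^2=o(q)$. Along a subsequence, $q^{-1}\int\phi\phi^T\to\Gamma$, with $X\Gamma=0$. By Eq. (5), $B/q\to\hat B$, where

$$
\hat B\cdot X'=\omega_-{\rm Tr}(\Gamma Y^TX'),\qquad X'\in\mathfrak h .
$$

Both $\Gamma$ and $Y$ commute with $X$, so $\hat B$ does too. Choose a Cartan subalgebra containing $X$ and $\hat B$. If $X'$ in this subalgebra is annihilated by all weights that vanish on $X$, then $X'\Gamma=0$, and so $\hat B\cdot X'=0$. Hence $\hat B$ lies in the span of those weights and is singular. This contradiction proves Result 4.

Here are two examples. In both, the total charge $q=\sum_iQ_i$ is large and each ratio $Q_i/q$ is bounded below by a positive constant.

- **Vector models.** Take $k$ complex scalars with $V=m^2|\varphi|^2+\lambda|\varphi|^4+g|\varphi|^6$, where $|\varphi|^2=\sum_i|\varphi_i|^2$, $\lambda<0$ and $\lambda^2<4gm^2$. Here $G={\rm SO}(2k)$, $Y$ generates the overall phase, and $H={\rm U}(k)$. Replacing $\varphi$ by $(|\varphi|,0,\dots,0)$ shows that $\mathcal Q_*$ can be chosen of rank one. Stable Q-balls therefore exist with all $k$ eigenvalues $Q_i$ of the charge nonzero.
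- **SU($N$) adjoint models.** Let $Y$ be generated by a rank-one projector, and let $V$ be any invariant potential obeying the assumptions of § II A. Alignment gives $\mathcal Q_*={\rm diag}(-q,0,\dots,0,q)$. A charge is singular only if a proper partial sum of its eigenvalues vanishes. Stable Q-balls therefore exist with $\mathcal Q={\rm diag}(-Q_1,\dots,-Q_{N-1},q)$.

## Appendix A: Convergence to the thin-wall limit

Here we prove Eqs. (23) and (24), using the geodesic-distance method of Ref. [17].

*Surface tension.* On the set of ordered traceless triples $a$, put $w(a)=W(\Phi_a)$. By Eq. (16), $W(\Phi)\ge w(a(\Phi))$, and $w$ vanishes only at $0$ and $a^*$. Let $d$ be the distance defined by the line element $\sqrt{2w}\,|da|$, and put $\tau=d(0,a^*)>0$.

For each $\epsilon>0$, reparametrizing a nearly shortest path gives a wall of finite width with $\int(\frac12|a'|^2+w)\le\tau+\epsilon$. Surrounding a ball of aligned Q-matter with this wall gives $\sigma(q)\le(4\pi\rho^2\tau+o(1))R^2$. Since $D=O(R)$, the same bound holds for $S$ in a ground state.

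*Shape.* Define

$$
\psi(\Phi)=\big(1-d(a,a^*)/\tau\big)_+,\qquad\psi_R(\mathbf y)=\psi(\Phi(R\mathbf y)).
$$

Note that $\psi\le C|\Phi|^2$. As $\tau|\nabla\psi|\le\sqrt{2w}\,|\nabla a|\le\frac12|\nabla\Phi|^2+W$, we have

$$
\int|\nabla\psi_R|\,d^3y\le4\pi\rho^2+o(1). \tag{A1}
$$

We shall use the following observation. Suppose a continuous function $\mathcal F(\Phi)$ vanishes on the zeros of $W$ and obeys $|\mathcal F|\le C|\Phi|^2$. Then $|\mathcal F|\le\epsilon|\Phi|^2+C_\epsilon W$ for every $\epsilon>0$. Since $\int W=O(R^2)$ and $\|\Phi\|^2=O(R^3)$, it follows that $\mathcal F(\Phi(R\mathbf y))\to0$ in $L^1$.

Apply this to $\psi(1-\psi)$ and to $\psi-\omega_-|Y\Phi|^2/n$. By Eq. (5), $\omega_-\|Y\Phi\|^2=q+o(q)$. Therefore

$$
\int\psi_R(1-\psi_R)\to0,\qquad\int\psi_R\to1/n .
$$

The coarea formula now supplies superlevel sets of $\psi_R$ with perimeter at most $4\pi\rho^2+o(1)$, whose indicators differ from $\psi_R$ by $o(1)$ in $L^1$. Their volumes tend to $|\mathcal B|$. Sets with vanishing isoperimetric deficit converge to a ball in $L^1$ after translations [20], so $\psi_R\to1_{\mathcal B}$.

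For any $\rho'<\rho$, lower semicontinuity shows that the region $|\mathbf y|>\rho'$ already saturates Eq. (A1). Consequently,

$$
\nabla\psi_R\to0\quad\text{in }L^1_{\rm loc}(\mathcal B). \tag{A2}
$$

*Orientation.* Let $\hat\Phi$ have the eigenvectors of $\Phi$ and the eigenvalues $a^*$. It is a smooth function of $\Phi$ when $a$ is near $a^*$, because those eigenvalues are distinct. Choose a smooth cutoff $0\le\zeta(\psi)\le1$, with $\zeta(1)=1$, supported where $|a-a^*|\le\epsilon$. Put $\Psi_R=\zeta(\psi_R)\hat\Phi(R\mathbf y)$. The observation above gives $\Psi_R-\Phi(R\mathbf y)\to0$ in $L^2$.

The gradient of $\Psi_R$ has two terms. The term $\zeta'\hat\Phi\,\nabla\psi_R$ is bounded in $L^1$, and tends to zero locally in $\mathcal B$ by Eq. (A2).

For the other term, work in the eigenbasis of $\Phi$. The diagonal entries of $\nabla\hat\Phi$ vanish. Its off-diagonal entries are those of $\nabla\Phi$ multiplied by $(a_i^*-a_j^*)/(a_i-a_j)$. Hence

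$$
\int|\zeta\nabla_{\mathbf y}\hat\Phi|^2d^3y\le(1+C\epsilon)\frac{2K}{R}\le C, \tag{A3}
$$

where we used Eqs. (19) and (21).

Thus $\Psi_R$ is bounded in $W^{1,1}\cap L^\infty$, and a subsequence converges in $L^2(\mathcal B)$ to some $\Psi$. Outside $\mathcal B$ it tends to zero, since $|\Psi_R|\le C\psi_R$. The limit is independent of $\epsilon$ and takes values in the nonzero zeros of $W$. This proves Eq. (23). Passing to the limit in the charge, using Eq. (5), gives $\bar Z={\rm diag}(1-\xi,\xi)$.

By Eqs. (A2) and (A3), $\nabla\Psi$ is the weak $L^2$ limit of $\zeta\nabla_{\mathbf y}\hat\Phi$ in $\mathcal B$. Letting $\epsilon\to0$ gives $\int_{\mathcal B}|\nabla\Psi|^2\le2\liminf K/R$. Finally, Eq. (18) and $|\nabla Z|^2\le2|\nabla z|^2$ imply

$$
|\nabla\Psi|^2=9\alpha^2|\nabla Z|^2+2\beta^2|\nabla z|^2\ge\tfrac12\kappa|\nabla Z|^2 ,
$$

which proves Eq. (24).

## References

[1] G. Rosen, J. Math. Phys. **9**, 996 (1968).

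[2] R. Friedberg, T. D. Lee and A. Sirlin, Phys. Rev. D **13**, 2739 (1976).

[3] S. Coleman, Nucl. Phys. B **262**, 263 (1985).

[4] S.-Y. Zhou, *Non-topological solitons and quasi-solitons*, arXiv:2411.16604.

[5] A. M. Safian, S. Coleman and M. Axenides, Nucl. Phys. B **297**, 498 (1988).

[6] A. M. Safian, Nucl. Phys. B **304**, 392 (1988).

[7] M. Axenides, E. Floratos and A. Kehagias, arXiv:hep-ph/9810230.

[8] O. Lennon, arXiv:2201.00024; K. Armstrong-Williams and C. D. White, arXiv:2606.27054.

[9] L. Alvarez-Gaumé, O. Loukas, D. Orlando and S. Reffert, JHEP **04** (2017) 059.

[10] S. Hellerman, N. Kobayashi, S. Maeda and M. Watanabe, arXiv:1705.05825 and arXiv:1804.06495.

[11] D. Gontier, M. Lewin and F. Q. Nazar, arXiv:2002.04963.

[12] J. J. García-Ripoll, V. M. Pérez-García, E. A. Ostrovskaya and Yu. S. Kivshar, Phys. Rev. Lett. **85**, 82 (2000).

[13] P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire **1**, 109 and 223 (1984).

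[14] H. Brezis and E. H. Lieb, Proc. Amer. Math. Soc. **88**, 486 (1983).

[15] T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).

[16] O. Lopes, J. Differential Equations **124**, 378 (1996); M. Mariş, Arch. Ration. Mech. Anal. **192**, 311 (2009).

[17] L. Modica, Arch. Ration. Mech. Anal. **98**, 123 (1987); P. Sternberg, Arch. Ration. Mech. Anal. **101**, 209 (1988).

[18] F. Lin, X.-B. Pan and C. Wang, Comm. Pure Appl. Math. **65**, 833 (2012).

[19] E. J. Copeland, P. M. Saffin and S.-Y. Zhou, Phys. Rev. Lett. **113**, 231603 (2014); Q.-X. Xie, P. M. Saffin and S.-Y. Zhou, JHEP **07** (2021) 062.

[20] N. Fusco, F. Maggi and A. Pratelli, Ann. of Math. **168**, 941 (2008).
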